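\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\CC}[1]{\mathsf{CC}_{#1}}
\newcommand{\DC}[1]{\mathsf{DC}_{#1}}
\newcommand{\DCup}{\mathsf{DC}_{\uparrow}}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\Map}{Map}

\title{Postnikov completeness from two countable choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Anel and Barton that countable choice of finite dimension makes the hypercompletion of an $\infty$-topos Postnikov complete.
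The proof passes through a weak form of dependent choice, which characterizes Postnikov completeness among hypercomplete $\infty$-topoi.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To find a point in the limit of a tower of surjections of nonempty sets, one lifts a point one stage at a time, and each choice depends on the previous one.
For a tower of \emph{connected spaces}, countable choice is enough.
Pick a point $x_k$ in every stage, with no regard for compatibility, and then pick for every $k$ a path from the image of $x_{k+1}$ to $x_k$.
Together, these form a point of the homotopy limit.

The same two choices can be made in an $\infty$-topos satisfying the axiom $\CC d$ of Anel and Barton, which asks that the product of any sequence of $(d-1)$-connected maps be surjective.
We show that their theorem \cite[Theorem~1.1]{AB} needs no other use of the axiom.

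\begin{theorem}[Anel--Barton]
\label{thm:main}
Let $\cE$ be an $\infty$-topos satisfying $\CC d$, with $d$ finite.
Then taking Postnikov towers defines an equivalence $\cE^{\leq\infty}\simeq\Post(\cE)$ from its hypercompletion to its Postnikov completion.
\end{theorem}

The two choices yield an axiom $\DCup$, which is dependent choice for towers whose connectivity tends to infinity (Lemma~\ref{lem:choice}).
An induction on diagonals then shows that the limit of a formal Postnikov tower has the expected truncations (Lemma~\ref{lem:diagonal}).
These two lemmas are the substance of the proof.
Unlike $\CC d$, the intermediate axiom is also a necessary condition.

\begin{theorem}
\label{thm:converse}
An $\infty$-topos is Postnikov complete if and only if it is hypercomplete and satisfies $\DCup$.
\end{theorem}

It follows that Postnikov completeness passes to slices (Corollary~\ref{cor:slice}), a point left open in \cite[Remark~3.9]{AB}.

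\medskip
Theorem~\ref{thm:main} originates in a question of Bhatt and Scholze about replete 1-topoi \cite[Question~3.1.12]{BS}, which Mondal and Reinecke settled by constructing Milnor sequences \cite{MR}.
The work of Anel and Barton extends their result, and it has been transposed to homotopy type theory by Milner \cite{Milner}.
The proof in \cite{AB} bounds the connectivity lost in the limit of an arbitrary map of towers.
It upgrades $\CC d$ to a connectivity estimate for products, transports the estimate to all slices, presents the limit of a tower there as an equalizer, converts the resulting estimate for objects into one for maps, and absorbs the loss by a shift of indices \cite[Lemmas~2.2, 2.8, 3.1 and~3.4]{AB}.
The proof below does without this dimension theory.
It applies $\CC d$ exactly as stated, and it involves no slice topos and no connectivity estimate for products or equalizers.
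We only need to construct one map into the limit, and after that the number $d$ plays no role.

Both lemmas have antecedents, and the simplification comes from combining them.
The choice of points and paths is what remains of the equalizer argument of \cite[Lemma~3.1]{AB} when one asks for surjectivity alone, and the statement of Lemma~\ref{lem:choice} could be deduced from that lemma.
The induction in Lemma~\ref{lem:diagonal} is Lurie's.
It comes from the proof of \cite[Proposition~7.2.1.10]{HTT}, where surjectivity is supplied by objects of finite homotopy dimension.
The necessity in Theorem~\ref{thm:converse} is likewise in the spirit of his discussion of highly connected towers in \cite[Section~5.5.6]{HTT}.

\paragraph{Conventions.}
Categories are $(\infty,1)$-categories, $\cE$ is an $\infty$-topos, and \emph{surjection} means effective epimorphism.
We index connectivity as in \cite{AB}: all maps are $(-2)$-connected, and for $m\geq-1$ a map $A\to B$ is \emph{$m$-connected} when it is surjective and its diagonal $A\to A\times_BA$ is $(m-1)$-connected.
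(These are the $(m+1)$-connective maps of \cite{HTT}, by Proposition~6.5.1.18 there.)
A map is \emph{$\infty$-connected} when this holds for all $m$.
We write $A^{\leq m}$ for the $m$-truncation of $A$.
We use two standard facts \cite[Example~5.2.8.16, Corollary~6.2.3.12 and Proposition~6.5.1.16]{HTT}.
\begin{enumerate}[label=(\alph*)]
\item\label{fact:stable}
The $m$-connected maps are closed under composition and base change.
If $gf$ is surjective, so is $g$.
\item\label{fact:trunc}
A map from $A$ to an $m$-truncated object is an $m$-truncation of $A$ exactly when it is $m$-connected.
In particular, $m$-truncation inverts $m$-connected maps.
\end{enumerate}

A \emph{tower} $X_\bullet$ is a sequence of \emph{transition maps} $p_k:X_{k+1}\to X_k$, for $k\geq0$.
Its limit is written $X_\infty$, and its \emph{composition} is the projection $X_\infty\to X_0$.
The projection $X_\infty\to X_n$ is the composition of the tail $(X_k)_{k\geq n}$.
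Since $\Map(V,X_\infty)$ is the homotopy limit of the tower of spaces $\Map(V,X_k)$, we have the following.
\begin{enumerate}[label=(\alph*),start=3]
\item\label{fact:cone}
Any maps $x_k:V\to X_k$ such that $p_kx_{k+1}$ is homotopic to $x_k$ for all $k$ are the components of some map $V\to X_\infty$.
\end{enumerate}

\section{Choice axioms}

\subsection{Countable choice}

\begin{definition}[Countable choice, \cite{AB}]
Let $d\geq-1$ be an integer.
The $\infty$-topos $\cE$ satisfies $\CC d$ if $\prod A_k\to\prod B_k$ is surjective for every sequence of $(d-1)$-connected maps $A_k\to B_k$.
\end{definition}

\begin{remark}
\label{rem:lift}
Under $\CC d$, given such maps $A_k\to B_k$ and arbitrary maps $U\to B_k$, there is a single surjection $V\to U$ such that every $V\to B_k$ lifts to $A_k$.
Namely, pull back $\prod A_k\to\prod B_k$ along $U\to\prod B_k$.
\end{remark}

\subsection{Dependent choice}

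\begin{definition}[Dependent choice of increasing dimension]
A tower is \emph{highly connected} if, for each integer $m$, all but finitely many of its transition maps are $m$-connected.
The $\infty$-topos $\cE$ satisfies $\DCup$ if every highly connected tower of surjections has a surjective composition.
\end{definition}

\begin{lemma}
\label{lem:choice}
For finite $d$, the axiom $\CC d$ implies $\DCup$.
\end{lemma}

\begin{proof}
Let $X_\bullet$ be a highly connected tower of surjections.
Each $X_n\to X_0$ is surjective, so we may replace the tower by a tail and assume that all transition maps are $d$-connected.
Then the maps $X_k\to X_0$ and their diagonals are all $(d-1)$-connected.
We apply Remark~\ref{rem:lift} to each of these two families.

\emph{Points.}
The first family gives a surjection $u:U\to X_0$ with a lift $x_k:U\to X_k$ for every $k$.

\emph{Paths.}
Both $p_kx_{k+1}$ and $x_k$ lift $u$, so they define a map $U\to X_k\times_{X_0}X_k$.
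The second family gives a surjection $v:V\to U$ on which all these maps lift to the diagonal.
Thus $p_kx_{k+1}v\simeq x_kv$ for every $k$.

By \ref{fact:cone}, the surjection $uv\simeq x_0v$ factors through $X_\infty\to X_0$, which is therefore surjective.
\end{proof}

\section{Proofs of the main theorems}

The definitions concerning Postnikov towers are recalled in Appendix~\ref{app}.

\begin{lemma}
\label{lem:diagonal}
Assume $\DCup$.
A highly connected tower of $m$-connected maps has an $m$-connected composition.
In particular, all formal Postnikov towers are effective.
\end{lemma}

\begin{proof}
We use induction on $m$, for all towers at once.
There is nothing to prove for $m=-2$.
For $m\geq-1$, the composition $X_\infty\to X_0$ is surjective by $\DCup$.
Its diagonal is the composition of the tower $Y_k=X_\infty\times_{X_k}X_\infty$, since $Y_\infty=X_\infty\times_{X_\infty}X_\infty=X_\infty$.
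The transition maps of $Y_\bullet$ are base changes of the diagonals of the $p_k$, by the cartesian squares
\[
\begin{tikzcd}
X_\infty\times_{X_{k+1}}X_\infty \ar[r]\ar[d] & X_{k+1}\ar[d]\\
X_\infty\times_{X_k}X_\infty \ar[r] & X_{k+1}\times_{X_k}X_{k+1}\,.
\end{tikzcd}
\]
So $Y_\bullet$ is a highly connected tower of $(m-1)$-connected maps, and its composition is $(m-1)$-connected by induction.
This proves the first assertion.

If $X_\bullet$ is a formal Postnikov tower, then $p_k$ is $k$-connected by \ref{fact:trunc}.
The first assertion, applied to the tail starting at $n$, says that $X_\infty\to X_n$ is $n$-connected.
By \ref{fact:trunc} again, this map is the $n$-truncation of $X_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Formal Postnikov towers are effective by Lemmas~\ref{lem:choice} and~\ref{lem:diagonal}.
The equivalence follows formally, as spelled out in Lemma~\ref{lem:formal}.
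\end{proof}

The rest of this section concerns the converse and is not used in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The two conditions are sufficient by Lemmas~\ref{lem:diagonal} and~\ref{lem:formal}.
Conversely, let $\cE$ be Postnikov complete.
Each object is then a limit of truncated objects, so $\cE$ is hypercomplete.

Let $X_\bullet$ be a highly connected tower of surjections, and put $Z_n=\lim_kX_k^{\leq n}$.
For fixed $n$, this is the limit of an eventually constant tower by \ref{fact:trunc}, so $Z_n\to X_k^{\leq n}$ is invertible for large $k$.
Hence $Z_\bullet$ is a formal Postnikov tower.
Its limit is
\[
\lim_n\lim_kX_k^{\leq n}\ =\ \lim_k\lim_nX_k^{\leq n}\ =\ \lim_kX_k\ =\ X_\infty\,.
\]
As $Z_\bullet$ is effective, the map $X_\infty\to Z_0$ is $0$-connected.
For large $k$, this map is the composite $X_\infty\to X_k\to X_k^{\leq0}$.
By Remark~\ref{rem:cancel}, the map $X_\infty\to X_k$ is surjective, and so is $X_\infty\to X_0$.
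\end{proof}

\begin{corollary}
\label{cor:slice}
If $\cE$ is Postnikov complete, so is $\cE_{/B}$ for every object $B$.
\end{corollary}

\begin{proof}
The forgetful functor $\cE_{/B}\to\cE$ is conservative and preserves limits of towers.
It also preserves and reflects $m$-connected maps for all $m$ \cite[Proposition~6.5.1.19]{HTT}.
So $\cE_{/B}$ inherits both conditions of Theorem~\ref{thm:converse}.
\end{proof}

\appendix
\section{Hypercompletion and Postnikov completion}
\label{app}

The material here is standard and involves no choice axiom; see \cite[Sections~5.5.6 and~6.5.2]{HTT}.
The terms ``formal'' and ``effective'' are taken from \cite[Appendix~A]{AB}.

\medskip
An object is \emph{hypercomplete} if it is local for the $\infty$-connected maps.
These objects form a reflective subcategory $\cE^{\leq\infty}\subseteq\cE$, the \emph{hypercompletion}, which is closed under limits and contains the truncated objects.
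One calls $\cE$ hypercomplete if $\cE^{\leq\infty}=\cE$, or equivalently if its $\infty$-connected maps are invertible.

A \emph{formal Postnikov tower} is a tower in which each $p_k$ is a $k$-truncation map.
The category of such towers is the \emph{Postnikov completion} $\Post(\cE)$.
The functor $\cE\to\Post(\cE)$ given by $A\mapsto(A^{\leq k})_k$ is left adjoint to $X_\bullet\mapsto X_\infty$, and $\cE$ is \emph{Postnikov complete} if this adjunction is an equivalence.
A formal Postnikov tower is \emph{effective} if each $X_\infty\to X_n$ is an $n$-truncation map, which means that the counit is invertible at $X_\bullet$.

\begin{remark}
\label{rem:cancel}
If $g:B\to C$ and $gf:A\to C$ are $n$-connected, with $n\geq0$, then $f$ is $(n-1)$-connected.
Indeed, $f$ factors as $A\to A\times_CB\to B$, a base change of the diagonal of $g$ followed by a base change of $gf$.
\end{remark}

\begin{lemma}
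\label{lem:formal}
If all formal Postnikov towers in $\cE$ are effective, the adjunction restricts to an equivalence $\cE^{\leq\infty}\simeq\Post(\cE)$.
\end{lemma}

\begin{proof}
The right adjoint takes values in $\cE^{\leq\infty}$, and the counit is invertible by hypothesis.
Consider the unit $A\to\lim_kA^{\leq k}$.
Its source and target both map to $A^{\leq n}$ by $n$-connected maps, the target by effectivity.
By Remark~\ref{rem:cancel}, the unit is $(n-1)$-connected for every $n$.
Being an $\infty$-connected map to a hypercomplete object, it is the hypercompletion of $A$, and it is invertible when $A$ is hypercomplete.
\end{proof}

\end{document}
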